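# No Placement Beats Key Superposition in Cache-Aided Linear Function Retrieval with Local Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the optimal memory-load tradeoff of cache-aided linear function retrieval for large libraries, with or without content security and demand privacy, under one condition on the server. The signal must be computed from the demanded combinations and from a store, prepared before the demands, that holds a vanishing fraction of the library. The placement, encoder and decoders may be nonlinear, and the caches may mix all files. For every number of users and every cache size, the optimum is the Maddah-Ali–Niesen curve, which the key superposition scheme of Yan and Tuninetti attains. For single-file demands, the same proof leaves an additive gap of less than one file. A second theorem treats a fixed library of $N$ files and caches of size $M>1$. With linear placement and arbitrary delivery, the optimal secure load tends to $(N-M)/(M-1)$ as the number of users grows. Schemes with both nonlinear placement and non-local delivery are not covered.

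## I. Introduction

In a coded caching system, a server with $N$ files serves $K$ users over a shared link. Each user first fills a cache of size $M$, and one broadcast of size $R$ then satisfies all demands. The scheme of Maddah-Ali and Niesen (MAN) [2] achieves $R=(K-t)/(t+1)$ at $M/N=t/K$. This load is optimal under uncoded placement when $N\ge K$ [3], [4]. It remains achievable when users demand linear combinations of files [6].

Whether coded placement can do better for a large library is a basic open question. Yu, Maddah-Ali and Avestimehr [5] showed that it cannot when $K\le5$. For larger $K$, their bounds are tight on the first segment of the MAN curve and on roughly its last half. Elsewhere they leave a gap that approaches a factor of 2.

**Content security** against a wiretapper was introduced by Sengupta, Tandon and Clancy [7]. Their scheme is optimal under uncoded placement when $N\ge K$ [8]. A different requirement, secrecy against the users themselves, is studied in [9], [10].

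**Demand privacy** can be obtained with virtual users [11] or with privacy keys [12]. Yan and Tuninetti [1] superposed privacy keys and security keys, and so obtained Secure and Private Linear Function Retrieval (SP-LFR) at the cost of security alone. They proved a gap of 4.02 for $N\ge K+2$. Their gap is unbounded in part of the regime $K>N$, $M<2$.

**Exact-repair regenerating codes** supply the closest mathematical precedent. The bound in Theorem 1 below has the form of the $(K+1,K,K)$ repair tradeoff. That tradeoff was proved for linear codes in [13]–[15] and recently for all codes by Tian [16]. The analogy guided this work, but [16] does not apply directly and is not used. A general cache does not split into repair messages computed from single files, and a user also holds part of its own demand.

### A. Paper Contributions

1. We prove that no placement beats key superposition for large libraries when delivery is *local*, in the sense of Definition 1. The result is exact for every $K$ and every cache size. Any improvement must therefore draw, at delivery time, on a constant fraction of the library beyond what was demanded.
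2. For classical single-file retrieval with local delivery, we replace the factor 2 by an additive gap of less than one file.
3. For secure schemes with linear placement and arbitrary delivery, we determine the many-user load for all $N\ge2$ and $M>1$. This includes the small caches for which [1] has no constant gap.

### B. Paper Organization

Section II gives the model, Section III an example, and Section IV the results. Sections V and VI contain the proofs. Section VII compares bounds numerically and Section VIII concludes. Four auxiliary lemmas are proved in the Appendix.

### C. Notations

We write $[n]=\{1,\dots,n\}$ and $[m:n]=\{m,\dots,n\}$. For an indexed family, $V_{[n]}$, $V_{<a}$ and $V_{>a}$ denote the corresponding tuples. Entropies are taken to base $q$ and divided by the file length $B$, so one file has entropy 1.

## II. System Model

The model is that of [1]. The library $W=(W_1,\dots,W_N)$, with $N\geq2$, consists of independent files uniform on $\mathbb F_q^B$. The server has private randomness $P$, independent of $W$.

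*Placement Phase.* User $k$ stores a function $Z_k$ of $(P,W)$ of at most $MB$ symbols.

*Delivery Phase.* User $k$ announces $\mathbf d_k\in\mathbb F_q^N$ and wants $\overline W_{\mathbf d_k}=\sum_n d_{k,n}W_n$. The demands are independent of one another and of $(P,W)$, with a fixed law of full support. The server sends a function $X$ of $(P,\mathbf d_{[K]},W)$ of at most $RB$ symbols. The three possible requirements are

$$
\begin{aligned}
&\text{[Correctness]}&& H(\overline W_{\mathbf d_k}\mid X,\mathbf d_k,Z_k)=0\quad\text{for all }k,\\
&\text{[Security]}&& I(W;X)=0,\\
&\text{[Privacy]}&& I(\mathbf d_{[K]\setminus\mathcal S};X,\mathbf d_{\mathcal S},Z_{\mathcal S}\mid W)=0\quad\text{for all nonempty }\mathcal S\subseteq[K].
\end{aligned}
$$

A correct scheme is an LFR scheme. The prefixes S and P indicate security and privacy, and FR means that the demands are unit vectors. Optimal loads are taken as $B\to\infty$.

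**Definition 1 (Local delivery).** A scheme has *local delivery with store size $A$* if there is a function $\Xi$ of $(P,W)$ such that $I(\Xi;W)\le A$ and

$$X\ \text{ is a function of }\ (\mathbf d_{[K]},\ \overline W_{\mathbf d_1},\dots,\overline W_{\mathbf d_K},\ \Xi).$$

Keys that are independent of the library can be put in $\Xi$ at no cost. The definition imposes nothing on the caches.

**Definition 2 (Linear placement).** A family of schemes with $B\to\infty$ has *linear placement* if $P=(\omega,P')$, where $\omega$ is a seed of entropy $o(1)$ and $P'$ is an independent uniform vector, and for each value of $\omega$ every $Z_k$ is linear in $(W,P')$. Delivery and decoding are arbitrary.

**Remark 1 (Known schemes).** The schemes of [2], [4], [6], [7] have local delivery with $A=0$. In [1], the signal consists of the vectors $\mathbf p_k+\mathbf d_k$ and of sums of packets of $\overline W_{\mathbf p_k}+\overline W_{\mathbf d_k}$ padded with security keys. Its store is formed by those keys, the vectors $\mathbf p_k$ and the combinations $\overline W_{\mathbf p_k}$, so $A\le K$. Its placement is linear with seed $\mathbf p_{[K]}$. Schemes that send pieces of all undemanded files, such as virtual-user schemes, need a large store.

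For $r\in[K]$ and $\mu\in[0,1]$, put

$$
\ell_r(\mu)=\frac{2(K+1)}{r+1}-\frac{K(K+1)}{r(r+1)}\,\mu-1,\qquad R_K(\mu)=\max_{r\in[K]}\ell_r(\mu).
$$

The line $\ell_r$ joins the MAN points $\big(\frac tK,\frac{K-t}{t+1}\big)$ for $t=r-1$ and $t=r$. Thus $R_K$ is the MAN curve.

The only outside result we need is the following [1, Corollary 1 and Lemma 4]. For $1<M\le N$, key superposition is an SP-LFR scheme with load

$$
R_K\!\left(\frac{M-1}{N-1}\right)\le\frac{N-M}{M-1}.\tag{1}
$$

## III. A Toy Example

Let $K=6$, $M=\mu N$, and let $N$ be large. The only segment not settled by [5] is $\ell_2$, that is, $3R+21\mu\ge11$. We sketch its proof, ignoring error terms.

Choose seven *pools*, each of $m$ independent random combinations of files. A *check* takes one member from each pool. It consists of the sum of the seven members and of the signal sent when user $k$ demands the member from pool $k$. Its entropy is at most $R+1$. A *round* is a set of $m$ checks that uses every member once.

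After one round, the pools retain entropy at least $m(7-(R+1))$. After two rounds, they retain at least $m(7-2(R+1))$.

Now reveal pools $1,\dots,j-1$ and consider user $j$. Lemma 3 shows that a new random round says at least as much about that user's cache and pool $j$ as pool $j$ itself does. Consequently, whatever entropy is left in pool $j$ after a round is matched by new information that this round gives about the cache.

These amounts add up over the rounds. By locality, their total is at most what the cache knows about the $7-j$ later pools, which is $\mu m(7-j)$. Summing over $j$ gives

$$14-3(R+1)\le(6+5+\dots+1)\,\mu,$$

which is the required inequality.

## IV. Main Results

### A. Arbitrary Placement with Local Delivery

**Theorem 1.** For every $K$ there is a constant $c_K$ with the following property. Every LFR scheme with local delivery and store size $A$, over any finite field and with any file length, satisfies

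$$
R\ \ge\ \ell_r\!\left(\frac MN\right)-\frac{2(K+1)}{r+1}\cdot\frac AN-c_K\frac{\ln N}{N^{1/3}}\qquad\text{for all }r\in[K].
$$

**Corollary 1.** Fix $K$ and $\mu\in(0,1]$. Let $N\to\infty$ with $M=\mu N$ and $K\le A=o(N)$. In each of the LFR, S-LFR, P-LFR and SP-LFR settings, the optimal load with local delivery tends to $R_K(\mu)$.

*Proof.* The converse is Theorem 1. Achievability follows from (1), Remark 1 and $(M-1)/(N-1)\to\mu$. ∎

**Corollary 2.** For a constant $c'_K$, every FR scheme with local delivery and store size $A$ satisfies

$$
R\ \ge\ R_K\!\left(\frac MN\right)-1-\frac{KA}{N}-c'_K\frac{\ln N}{N^{1/3}}.
$$

### B. Linear Placement with Arbitrary Delivery

**Theorem 2.** Fix $N\ge2$ and $1<M\le N$. In each of the S-FR, SP-FR, S-LFR and SP-LFR settings, the optimal load with linear placement tends to

$$\frac{N-M}{M-1}\qquad\text{as }K\to\infty.$$

## V. Converse for Local Delivery (Proof of Theorem 1)

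### A. The Random Design

Fix $r\in[K]$, $\rho\in(0,1]$ and an integer $m\geq1$ such that $n=(K+1)m\le N/2$. Put $N'=N-n+1$. Make the following choices, independently of one another and of $(P,W)$.

1. **Basis.** Draw a uniform ordered basis $\mathbf b_1,\dots,\mathbf b_N$ of $\mathbb F_q^N$ and put $V_x=\overline W_{\mathbf b_x}$. For each basis, these variables are independent, uniform, and equivalent to $W$.
2. **Offset.** Draw $c$ uniformly from $[0:N-n]$ and put $G=(\Xi,V_{[c]})$. Split the *members* $V_{c+1},\dots,V_{c+n}$ into consecutive pools $Q_1,\dots,Q_{K+1}$ of size $m$.
3. **Orderings.** For each of $r$ rounds and each pool, draw a uniform ordering of the $m$ positions in that pool.
4. **Pins.** Draw $p$ uniformly from $[0,\rho]$ and pin each of the $n$ positions independently with probability $p$. Let $\Pi$ be the tuple of pinned members.

Every information quantity in this section is computed for a fixed design and then averaged over the choices that have not been explicitly fixed.

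The $a$-th check of a round takes as inputs the $a$-th member of each pool. It is the pair $\Omega=(X,\Sigma)$. Here $\Sigma$ is the sum of the $K+1$ inputs, and $X$ is the signal sent when each user $k$ demands the input from pool $k$. A check has three properties:

- $H(\Omega)\le R+1$.
- By locality, $\Omega$ is a function of $\Xi$ and its inputs.
- By correctness, $(\Omega,Z_k)$ determines the input from pool $k$, for $k\in[K]$.

Let $Y_\lambda$ be the collection of all checks in the first $\lambda$ rounds, with $Y_0$ empty. Put $C_j=(G,\Pi,Q_{<j})$.

### B. Preliminary Lemmas

**Lemma 1 (Symmetry).** Fix the orderings and pins. Let $S$ be a member at a fixed position, and let $O$ be the members at a fixed set of other positions. Let $\Sigma$ be the sum of $S$ and the members at any fixed set of other positions. Then, for every user $k$:

- (a) $I(Z_k;S\mid G,O)\le M/N'$.
- (b) $H(S\mid G,O)\ge1-A/N'$.
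- (c) $I(S;O\mid G)\le n/N'$ and $I(S;O\mid G,Z_k)\le n/N'$.
- (d) $H(\Sigma\mid G,Z_k)=H(S\mid G,Z_k)$.

The next lemma is a form of the pinning lemma of Montanari [17] and Raghavendra and Tan [18].

**Lemma 2 (Pinning).** Fix the basis, offset and orderings. If $J$ and $F$ are random variables that do not depend on the pins, then

$$\sum_{x=c+1}^{c+n}I(J;V_x\mid F,\Pi)\le\frac{H(J)}{\rho}.$$

The main step compares a round with a pool.

**Lemma 3 (Exchange).** For $j\in[K]$ and $\lambda\in[0:r-1]$,

$$
H(Z_j,Q_j\mid C_j,Y_{\lambda+1})\le H(Z_j\mid C_{j+1},Y_\lambda)+m\varepsilon,
$$

where

$$
\varepsilon=\frac{2n}{N'}+\frac{Kr(R+1)(1+\ln m)}{m\rho}.
$$

*Proof.* Let $\Omega_1,\dots,\Omega_m$ be the checks of round $\lambda+1$, and let $S_1,\dots,S_m$ be their inputs from pool $j$. We replace the checks by these inputs, one at a time. For $a\in[0:m]$, define

$$\Phi_a=H(Z_j,Q_j\mid C_j,Y_\lambda,S_{[a]},\Omega_{>a}).$$

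The claim is that $\Phi_0\le\Phi_m+m\varepsilon$.

Fix $a\in[m]$ and write $S=S_a$, $\Omega=\Omega_a=(X,\Sigma)$ and $D=(C_j,Y_\lambda,S_{<a},\Omega_{>a})$. Since $S$ is part of $Q_j$,

$$
\begin{aligned}
\Phi_a-\Phi_{a-1}&=I(Z_j,Q_j;\Omega\mid D)-H(S\mid D)\\
&\ge I(Z_j;\Omega\mid D,S)-H(S\mid D,\Omega).
\end{aligned}\tag{2}
$$

*Step 1: Remove the earlier uses of $S$.* Let $J$ consist of the $\lambda$ checks in $Y_\lambda$ that have $S$ as an input. Obtain $D'$ from $D$ by deleting $J$, and also the pin on $S$ if there is one. Let $O$ be all members other than $S$.

Then $D'$ contains $G$ and, by locality, is a function of $(G,O)$. Moreover, $(D,S)$ is equivalent to $(D',J,S)$. The chain rule gives

$$I(Z_j;\Omega\mid D,S)\ge I(Z_j;\Omega\mid D',S)-I(J;\Omega\mid D',S),$$

and clearly $H(S\mid D,\Omega)\le H(S\mid D',\Omega)$. Hence (2) yields

$$
\Phi_a-\Phi_{a-1}\ge T-I(J;\Omega\mid D',S),\tag{3}
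$$

where $T=I(Z_j;\Omega\mid D',S)-H(S\mid D',\Omega)$.

*Step 2: Use decoding and the sum.* Since $(\Omega,Z_j)$ determines $S$ and $\Omega$ contains $\Sigma$,

$$
\begin{aligned}
T&=I(Z_j,S;\Omega\mid D')-H(S\mid D')\\
&=I(Z_j;\Omega\mid D')+H(S\mid D',Z_j)-H(S\mid D')\\
&\ge\big[H(\Sigma\mid D')-H(S\mid D')\big]+\big[H(S\mid D',Z_j)-H(\Sigma\mid D',Z_j)\big].
\end{aligned}\tag{4}
$$

Replace $D'$ by $(G,O)$ in the two positive terms and by $G$ in the two negative terms. This can only decrease the expression. Given $O$, the variables $\Sigma$ and $S$ determine each other. By Lemma 1(d) and then 1(c),

$$
T\ge-I(S;O\mid G)-I(S;O\mid G,Z_j)\ge-\frac{2n}{N'}.\tag{5}
$$

*Step 3: Bound the cost of the removal.* For $i>j$, let $T_i$ be the input of $\Omega$ from pool $i$. The store and the inputs from pools $1,\dots,j$ are known from $(D',S)$. Therefore

$$
I(J;\Omega\mid D',S)\le\sum_{i=j+1}^{K+1}I(J;T_i\mid D',S,T_{j+1},\dots,T_{i-1}).
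$$

Consider the term with index $i$. Fix the whole design except the pins and the order of the first $a$ members of pool $i$ in round $\lambda+1$. Then $T_i$ is a uniform choice among $a$ members.

The conditioning has the form $(F,\Pi)$, where neither $F$ nor $J$ depends on the remaining choices. By Lemma 2, the term is at most $H(J)/(a\rho)\le r(R+1)/(a\rho)$. There are at most $K$ terms, so

$$
I(J;\Omega\mid D',S)\le\frac{Kr(R+1)}{a\rho}.\tag{6}
$$

Insert (5) and (6) in (3), and sum over $a\in[m]$ using $\sum_a1/a\le1+\ln m$. ∎

### C. Proof of Theorem 1

Put $f_{j,\lambda}=H(Q_j\mid C_j,Y_\lambda)$ for $\lambda\in[r]$. We bound the sum of these quantities from both sides.

For the lower bound, Lemma 1(b) and the chain rule give $H(Q_{[K+1]}\mid G)\ge n(1-A/N')$. The pins have average entropy at most $n\rho$, and $H(Y_\lambda)\le\lambda m(R+1)$. Also $f_{K+1,\lambda}=0$, because the sums of one round and the first $K$ pools determine the last pool. Thus

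$$
\sum_{j=1}^Kf_{j,\lambda}=H(Q_{[K+1]}\mid G,\Pi,Y_\lambda)\ge n\Big(1-\frac A{N'}-\rho\Big)-\lambda m(R+1).\tag{7}
$$

For the upper bound, the chain rule and Lemma 3 give

$$
\begin{aligned}
f_{j,\lambda}&=H(Z_j,Q_j\mid C_j,Y_\lambda)-H(Z_j\mid C_{j+1},Y_\lambda)\\
&\le H(Z_j\mid C_{j+1},Y_{\lambda-1})-H(Z_j\mid C_{j+1},Y_\lambda)+m\varepsilon.
\end{aligned}
$$

This telescopes in $\lambda$. By locality, $Y_r$ is a function of $(C_{j+1},Q_{>j})$. Applying Lemma 1(a) to each unpinned member of the later pools, we obtain

$$
\sum_{\lambda=1}^rf_{j,\lambda}\le I(Z_j;Q_{>j}\mid C_{j+1})+rm\varepsilon\le(K+1-j)\frac{mM}{N'}+rm\varepsilon.\tag{8}
$$

Sum (7) over $\lambda\in[r]$ and (8) over $j\in[K]$, and divide by $m$:

$$
\binom{r+1}2(R+1)\ \ge\ r(K+1)\Big(1-\frac A{N'}-\rho\Big)-\binom{K+1}2\frac M{N'}-Kr\varepsilon.\tag{9}
$$

We may assume $M,A\le N$ and $R\le K$, since otherwise there is nothing to prove. Take $m=\lceil N^{2/3}\rceil$ and $\rho=N^{-1/3}$. For $N$ large in terms of $K$, we have $n\le N/2$. The quantities $\rho$, $\varepsilon$ and $N/N'-1$ are then all $O(N^{-1/3}\ln N)$, with constants depending only on $K$.

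Dividing (9) by $\binom{r+1}2$ proves the theorem for such $N$. The remaining values of $N$ are covered by enlarging $c_K$. ∎

### D. Proof of Corollary 2

Use a uniform ordering of the unit vectors as the basis. Take $K$ pools, so that $n=Km$, and let a check be the signal alone. Lemma 1(a)–(c) still hold, since their proofs use only permutations of the basis.

In Lemma 3, only Step 2 changes. Dropping $I(Z_j;\Omega\mid D')$ from the second line of (4) gives

$$
T\ge H(S\mid G,O,Z_j)-H(S\mid G)=-I(S;O\mid G)-I(S;Z_j\mid G,O)\ge-\frac{n+M}{N'}.
$$

So Lemma 3 holds with $\varepsilon+M/N'$ in place of $\varepsilon$. User $j$ now has $K-j$ later pools. With $\mu=M/N$, the analogue of (9) is

$$
R\ge\frac{2K}{r+1}\Big(1-\mu-\frac AN\Big)-\frac{K(K-1)}{r(r+1)}\mu-O\Big(\frac{\ln N}{N^{1/3}}\Big).
$$

Take $t=K\mu$ and $r=\max\{1,\lceil t\rceil\}$, so that $\ell_r(\mu)=R_K(\mu)$. Apart from the store and error terms, the right side is

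$$\ell_r(\mu)-\frac{(r-1)(2t-r)}{r(r+1)}\ \ge\ R_K(\mu)-\frac{r-1}{r+1}.$$

The store term is at most $KA/N$, which completes the proof. ∎

## VI. Converse for Linear Placement (Proof of Theorem 2)

Achievability is (1), so it suffices to prove the converse for S-FR.

For fixed $N$ and $K$, the demands and the seed have entropy $o(1)$ as $B\to\infty$. Security therefore gives $I(W;X\mid\mathbf d_{[K]},\omega)=o(1)$. There are finitely many demand tuples, each with a fixed positive probability. We can thus fix a seed for which every demand tuple satisfies

$$I(W;X)\le\gamma,\qquad\gamma=o(1).$$

### A. Preliminary Lemmas

Regard $\Theta=(W,P')$ as a uniform vector over the prime field. Identify a subspace $U$ of linear forms on $\Theta$ with the random variable it defines. For a nonempty set $\mathcal S$ of users and $\theta>0$, put

$$
h_{\mathcal S}(U)=\frac1{|\mathcal S|}\sum_{k\in\mathcal S}H(Z_k\mid U),\qquad
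\Gamma_{\mathcal S}(\theta)=\min_U\{h_{\mathcal S}(U)+\theta H(U)\}\in[0,M].
$$

**Lemma 4.** Let $U'\subseteq U$ be subspaces with $h_{\mathcal S}(U')+\theta H(U')\le\Gamma_{\mathcal S}(\theta)+\delta$. For every function $Y$ of $\Theta$, linear or not,

$$
\frac1{|\mathcal S|}\sum_{k\in\mathcal S}\big[I(Z_k;Y\mid U')-I(Z_k;Y\mid U)\big]\le\theta\,I(U;Y\mid U')+\delta.
$$

Fix $L\ge1$ and $K\ge N$. Put $\Delta=1/(L+1)$, $\theta_i=1-i\Delta$ and $\eta=(L+1)M/\lfloor\log_NK\rfloor$.

**Lemma 5.** There are disjoint nonempty groups $\mathcal S_1,\dots,\mathcal S_N$ of equal size, with union $\mathcal S$, and a chain $0=U_0\subseteq\dots\subseteq U_L$, such that $U_i$ attains $\Gamma_{\mathcal S}(\theta_i)$ and

$$
\frac1N\sum_{j=1}^N\sum_{i=0}^L\big[h_{\mathcal S_j}(U_i)+\theta_iH(U_i)-\Gamma_{\mathcal S_j}(\theta_i)\big]\le\eta.
$$

This chain is a principal partition, or Harder–Narasimhan filtration, of the caches [21]. The lemma says that one chain is nearly optimal for all groups.

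### B. Proof of Theorem 2

Let $X$ be a signal for which every user in $\mathcal S_j$ demands $W_j$. Put $U_{L+1}=\Theta$ and, for $i\in[0:L]$, define

$$
x_i=I(U_{i+1};X\mid U_i),\qquad v_i=H(U_{i+1}\mid U_i,X),\qquad w_i=\frac1N\sum_jI(U_{i+1};W_j\mid U_i,X).
$$

Then $\sum_ix_i\le R$ and $\sum_{i'\ge i}w_{i'}=\frac1N\sum_jH(W_j\mid U_i,X)$. In particular, $w=\sum_iw_i$ lies in $[1-\gamma,1]$.

Apply Lemma 4 to the group $\mathcal S_j$ with $Y=(X,W_j)$. Sum over the layers $i'\ge i$ and average over $j$. By Lemma 5,

$$
\frac1{|\mathcal S|}\sum_j\sum_{k\in\mathcal S_j}I(Z_k;X,W_j\mid U_i)\le\sum_{i'\ge i}\theta_{i'}(x_{i'}+w_{i'})+\eta.\tag{10}
$$

*The load.* Decoding gives $I(Z_k;X,W_j\mid U_i)\ge H(W_j\mid U_i,X)$ for $k\in\mathcal S_j$. So the left side of (10) is at least $\sum_{i'\ge i}w_{i'}$. Multiply the resulting inequality by $1$ for $i=0$ and by $1/\theta_i-1/\theta_{i-1}$ for $i\ge1$. Adding these gives

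$$
\sum_i\frac{w_i}{\theta_i}\le R+1+\frac\eta\Delta.\tag{11}
$$

*The memory.* Decoding also gives $H(Z_k\mid X,W_j)\le M-H(W_j\mid X)$ for $k\in\mathcal S_j$. The optimality of $U_{i+1}$ gives

$$h_{\mathcal S}(U_i)-h_{\mathcal S}(U_{i+1})\ge\theta_{i+1}(x_i+v_i).$$

This also holds for $i=L$, because $\theta_{L+1}=0$. Summing over $i$ bounds $h_{\mathcal S}(0)$ from below. Subtracting (10) with $i=0$, we get

$$
M-w\ge\sum_i\theta_{i+1}v_i-\sum_i\theta_iw_i-\Delta R-\eta.\tag{12}
$$

Security and subadditivity imply

$$H(U_i\mid X)\ge H(W\mid X)-\sum_jH(W_j\mid U_i,X)\ge N\sum_{i'<i}w_{i'}-\gamma.$$

Consequently,

$$\sum_i\theta_{i+1}v_i=\Delta\sum_{i=1}^LH(U_i\mid X)\ge N\sum_i\theta_iw_i-N\Delta-\gamma.$$

Substituting in (12) gives

$$
(N-1)\sum_i\theta_iw_i\le M-1+2\gamma+\Delta(N+R)+\eta.\tag{13}
$$

By the Cauchy–Schwarz inequality, $\big(\sum_iw_i/\theta_i\big)\big(\sum_i\theta_iw_i\big)\ge w^2$. Combining (11) and (13),

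$$
\Big(R+1+\frac\eta\Delta\Big)\big(M-1+2\gamma+\Delta(N+R)+\eta\big)\ge(N-1)(1-\gamma)^2.
$$

The optimal loads are bounded by (1). Let $B\to\infty$, then $K\to\infty$, and then $L\to\infty$. This sends $\gamma$, $\eta$ and $\Delta$ to zero in turn. Every limit point $R$ of the optimal loads therefore satisfies $(R+1)(M-1)\ge N-1$. ∎

## VII. Numerical Results

The table takes $K=12$ and $N\to\infty$. Its middle row is the better of Theorems 2 and 4 of [5], which need no assumption on delivery. Its last row is the exact value given by Corollary 1.

| $M/N$ | $1/12$ | $2/12$ | $3/12$ | $4/12$ | $5/12$ |
|---|---|---|---|---|---|
| Converse of [5] | 5.500 | 2.600 | 1.933 | 1.476 | 1.167 |
| Optimum with local delivery | 5.500 | 3.333 | 2.250 | 1.600 | 1.167 |

For $M/N=\mu\to0$ with $K\mu\to\infty$, the ratio of the two rows tends to 2.

## VIII. Conclusions

For large libraries and local delivery, key superposition is exactly optimal among all placements, for any number of users. For a fixed library and many users, it is optimal among linear placements, whatever the delivery.

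We have not determined the tradeoff when both restrictions are removed. Locality is used in Lemma 3 and in (8), where it prevents a cache from interacting with the signals through files outside the pools. Removing it, and closing the remaining additive gap for single-file demands, are open problems.

## Appendix

### A. Proof of Lemma 1

For $s\in[0:N-1]$, define the following averages over the basis:

$$g(s)=H(V_{s+1}\mid\Xi,V_{[s]}),\qquad g_k(s)=H(V_{s+1}\mid\Xi,Z_k,V_{[s]}).$$

They satisfy $0\le g_k(s)\le g(s)\le1$. By the chain rule,

$$\sum_s[g(s)-g_k(s)]=I(Z_k;W\mid\Xi)\le M,\qquad\sum_s[1-g(s)]=I(\Xi;W)\le A.$$

A uniform basis remains uniform when its vectors are permuted. Hence, for a given offset $c$, we have $H(S\mid G,O)=g(c+|O|)$ and $H(S\mid G,O,Z_k)=g_k(c+|O|)$. Averaging over the $N'$ offsets proves (a) and (b).

The sum of $g(c)-g(c+|O|)$ over all offsets telescopes to at most $|O|$, and the same holds for $g_k$. This proves (c).

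Finally, adding other pool vectors to the basis vector of $S$ is a bijection on ordered bases that fixes $\mathbf b_1,\dots,\mathbf b_c$. This proves (d). ∎

### B. Proof of Lemma 2

Let $\psi(p)$ be the average of $H(J\mid F,\Pi)$ when the pinning probability is $p$. Write $\Pi^{-x}$ for the pinned members other than $V_x$. Differentiating the polynomial $\psi$ gives

$$-\psi'(p)=\sum_xI(J;V_x\mid F,\Pi^{-x})\ge\sum_xI(J;V_x\mid F,\Pi).$$

The inequality holds because a term on the right vanishes when $V_x$ is pinned and otherwise equals the term on the left. Integrate over $[0,\rho]$, divide by $\rho$, and use $0\le\psi\le H(J)$. ∎

### C. Proof of Lemma 4

Put $E_k=(Z_k+U')\cap U$. Two subspaces are conditionally independent given their intersection, so $I(Z_k;U\mid E_k)=0$. Hence $I(Z_k;Y\mid E_k)\le I(Z_k;Y\mid U)$, and

$$I(Z_k;Y\mid U')\le I(E_k;Y\mid U')+I(Z_k;Y\mid U).$$

Writing $\operatorname{avg}$ for the mean over $k\in\mathcal S$, it remains to show that

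$$\operatorname{avg}I(E_k;Y\mid U')-\theta I(U;Y\mid U')\le\delta.\tag{14}$$

Given $U'$, the variable $U$ is uniform on a coset of a finite abelian group $\mathcal G$. For a $\mathcal G$-valued variable $\xi$, put

$$\Psi(\xi)=\theta H(\xi)-\operatorname{avg}H(E_k(\xi)).$$

This functional is invariant under translation. The left side of (14) is therefore at most $\max\Psi-\Psi(\text{uniform on }\mathcal G)$.

The maximum is attained by the uniform law on a subgroup. This is the finite Brascamp–Lieb theorem [19], [20], and we recall the standard doubling proof. Choose a maximizer of largest entropy, and let $\xi_1,\xi_2$ be independent copies of it. The chain rule gives

$$\Psi(\xi_1)+\Psi(\xi_2)\le\Psi(\xi_1+\xi_2)+\Psi(\xi_1\mid\xi_1+\xi_2),$$

where the last term averages $\Psi$ over the conditional laws. So $\xi_1+\xi_2$ is also a maximizer, which forces $H(\xi_1+\xi_2)=H(\xi_1)$. The law of $\xi_1$ is then invariant under differences of points of its support. It is thus uniform on a coset of a subgroup.

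That subgroup is defined by $U''=0$ for some $U'\subseteq U''\subseteq U$. The left side of (14) is consequently at most

$$\operatorname{avg}I(E_k;U''\mid U')-\theta H(U''\mid U')\le h_{\mathcal S}(U')-h_{\mathcal S}(U'')-\theta H(U''\mid U')\le\delta.\qquad∎$$

### D. Proof of Lemma 5

On the lattice of subspaces, $H(U)$ is modular and $H(Z_k\mid U)=H(Z_k+U)-H(U)$ is submodular. Let $U$ and $U'$ be minimizers at $\theta$ and at $\theta'<\theta$. Comparing them with $U\cap U'$ and $U+U'$ gives

$$(\theta-\theta')\,H(U\mid U\cap U')\le0,$$

so $U\subseteq U'$. Also, $U=0$ is a minimizer at $\theta_0=1$. Thus every set $\mathcal S$ has a chain of the required kind.

Let $\overline\Gamma_s\in[0,(L+1)M]$ be the mean of $\sum_i\Gamma_{\mathcal S}(\theta_i)$ over all sets $\mathcal S$ of $s$ users. Draw a uniform set of $Ns$ users and split it uniformly into $N$ groups of size $s$. Since $h_{\mathcal S}$ is the average of the functions $h_{\mathcal S_j}$, the expression in the lemma has mean $\overline\Gamma_{Ns}-\overline\Gamma_s$.

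These differences telescope over $s=1,N,\dots,N^{\lfloor\log_NK\rfloor-1}$. One of them is therefore at most $\eta$, and some choice of groups does at least as well as the mean. ∎
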